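\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rems}[theorem]{Remarks}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Weighted Hodge theory on K\"ahler--Ricci shrinkers using equivariant forms}
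\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every complete gradient shrinking K\"ahler--Ricci soliton, each de Rham class has a unique square integrable harmonic representative for the weighted measure. No curvature assumption is made.

The result holds on any complete K\"ahler manifold when the weight is $e^{-f}$, with $f$ a Killing potential which is proper, is bounded below and has compact critical set. In this generality zero can belong to the essential spectrum of the Witten Laplacian. As an application, the instability criterion of Hall and Murphy extends to all complete K\"ahler--Ricci shrinkers.
\end{abstract}

\section*{Introduction}
This article is about the kernel of the Witten Laplacian on noncompact K\"ahler manifolds. Let $(M,g)$ be a complete Riemannian manifold and $f$ a smooth function. The adjoint of $d$ for the measure $e^{-f}\vol$ is $\delta_f=\delta+i_{\nabla f}$. We put
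$$\Ha^k(M,f)=\Big\{\alpha\in\Omega^k(M):\ d\alpha=0,\ \delta_f\alpha=0,\ \int_M|\alpha|^2e^{-f}\vol<\infty\Big\}.$$
This space is the reduced weighted $L^2$ cohomology of $M$. Multiplication by $e^{-f/2}$ identifies it with the kernel of Witten's Laplacian \cite{Wi} for the function $f/2$. If $M$ is compact, the map $\Ha^k(M,f)\to H^k(M,\R)$ is bijective.

For which weights does this remain true when $M$ is not compact? Bueler \cite{Bu} conjectured that the heat kernel is such a weight, and Carron \cite{Ca} gave a counterexample. Positive results were obtained by Ahmed and Stroock \cite{AS}, by Gong and Wang \cite{GW}, and by Dai and Yan \cite{DY}, under conditions at infinity on the curvature and on the derivatives of $f$.

A \emph{Ricci shrinker} is a complete connected Riemannian manifold with a function $f$ such that $\Ric+\nabla^2f=\frac12g$. Shrinkers model singularities of the Ricci flow, and they come with a canonical weight of Gaussian type. To our knowledge, the best Hodge theorem available for them is the following.

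\begin{theorem}[{He \cite[Theorem 1.4]{He}}]
Let $(M,g,f)$ be an orientable Ricci shrinker of real dimension $m$ such that $|\Ric|\leq \frac{1}{5m}f$ outside a compact set. Then $\Ha^k(M,f)\cong H^k(M,\R)$ for all $k$.
\end{theorem}

The hypothesis controls the Hessian of $f$, which appears in the Witten Laplacian. It holds for K\"ahler shrinkers of complex dimension two, whose curvature is bounded \cite{LW}. It is not known in general, and scalar curvature estimates such as those of \cite{LZ} only concern the trace of the Hessian. We remove the hypothesis for K\"ahler shrinkers of any dimension.

\begin{theorem}\label{thm shrinker}
Let $(M,g,J,f)$ be a K\"ahler--Ricci shrinker. For every $k$, the map $\Ha^k(M,f)\to H^k(M,\R)$ is an isomorphism.
\end{theorem}

A function $f$ on a K\"ahler manifold is a \emph{Killing potential} if $J\nabla f$ is a Killing field, or equivalently if $\nabla f$ is real holomorphic. The potential of a K\"ahler--Ricci shrinker is of this type. It is proper and bounded below by Cao and Zhou \cite{CZ}, and its critical set $\crit(f)$ is compact by Sun and Zhang \cite{SZ}. These properties are all that we need.

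\begin{theorem}\label{thm main}
Let $M$ be a complete connected K\"ahler manifold, and let $f$ be a Killing potential which is proper and bounded below. If $\crit(f)$ is compact, then for every $t>0$ and every $k$, the map
$$\Ha^k(M,tf)\to H^k(M,\R)$$
is an isomorphism.
\end{theorem}

Nothing is assumed about the curvature, the injectivity radius, or the size of $\nabla f$ and $\nabla^2f$. Compactness of $\crit(f)$ is necessary. Moreover the Laplacian need not be Fredholm, so the usual route through a spectral gap and Agmon estimates is not available. See Remarks \ref{rems sharp} for both facts.

\bigskip

The proof connects the two deformations of $d$ considered in \cite{Wi}, one by the function $f$ and the other by the Killing field $X=J\nabla f$. If $\alpha$ is weighted harmonic and $\Lambda$ is the contraction with the K\"ahler form $\omega$, then $e^{\Lambda}\alpha$ is closed for $d+i_X$. The weighted norm of $\alpha$ is then the integral of an equivariantly closed form. Such an integral can be cut off by functions of $f+\omega$, which are equivariantly closed as well, and no derivative of $f$ appears in the process. Canonical equivariant extensions of closed forms were constructed earlier by Lin and Sjamaar \cite{LS}, on compact manifolds, by means of symplectic Hodge theory.

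To produce harmonic forms, we approximate $M$ by a family of compact K\"ahler orbifolds $M_T$, obtained by Lerman's cut \cite{Le}. The main point is to bound the harmonic representatives on $M_T$ uniformly in $T$. The localisation formula gives a rough bound, valid for every value of the parameter $t$. Using it for a much smaller value of the parameter, we control the contribution of the region where the cut is made.

\bigskip

Theorem \ref{thm shrinker} has a consequence for the linear stability problem of Cao, Hamilton and Ilmanen \cite{CHI}. Let $L_f=-\nabla^*\nabla-\nabla_{\nabla f}+2\Rm$ be the weighted Lichnerowicz operator on symmetric $2$-tensors, with the convention $L_f\Ric=\Ric$. Let $\dv_fh=e^f\dv(e^{-f}h)$. An eigentensor of $L_f$ with positive eigenvalue, which is $\dv_f$-free and orthogonal to $\Ric$ in $L^2(e^{-f}\vol)$, is an unstable direction.

\begin{cor}\label{cor unstable}
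On a K\"ahler--Ricci shrinker, the symmetric $2$-tensors $h\in L^2(e^{-f}\vol)$ with $\dv_fh=0$ and $L_fh=h$ form a space of dimension at least $b_2(M)$. In particular there are at least $b_2(M)-1$ independent unstable directions.
\end{cor}

The compact case is due to Hall and Murphy \cite{HM}, whose computation we use. Naff and Ozuch \cite{NO} treated the shrinker of Bamler, Cifarelli, Conlon and Deruelle, starting from compactly supported classes.

We do not treat shrinkers that are not K\"ahler. For these, a Hodge theorem would imply that all Betti numbers are finite, which is itself an open question, see \cite{He}.

\bigskip

The plan of the article is the following.

Section 1 collects the facts on equivariant forms that we need.

Section 2 turns weighted harmonic forms into equivariant forms, and reduces Theorem \ref{thm main} to an existence statement.

Section 3 proves this statement for circle actions.

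Section 4 deduces the general case and the results on shrinkers.

\section{Equivariant forms}\label{sec equiv}
In this section and the next one, $(W,g,J)$ has complex dimension $n$, $\omega=g(J\cdot,\cdot)$, $f$ is a Killing potential, and $X=J\nabla f$. Thus
$$i_X\omega=-df.$$
We allow two situations.
\begin{enumerate}
\item $W$ is a complete connected K\"ahler manifold, and $f$ is proper and bounded below.
\item $W$ is a compact K\"ahler orbifold, and $X$ generates a circle action.
\end{enumerate}
In both cases the closure of the flow of $X$ in the isometry group is a compact torus $\T$. In the first case this is because the flow fixes a point where $f$ is minimal. The set $\crit(f)$ is the fixed set of $\T$. Its components are compact and complex, and $f$ is a Morse--Bott function whose negative bundles are complex \cite{Fr}.

Forms and cohomology are real unless otherwise stated. Forms may be inhomogeneous, and $\gamma_k$ denotes the component of degree $k$ of $\gamma$. The integral of $\gamma$ is that of $\gamma_{2n}$.

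The odd derivation $D=d+i_X$ has square zero on $\T$-invariant forms. We denote its cohomology by $H_X(W)$. Whenever we speak of $D$-closed or $D$-exact forms, invariance is understood. We write $F_k\subseteq H_X(W)$ for the space of classes having a representative of degree at most $k$. If $\gamma$ is such a representative, then $d\gamma_k=0$. By Stokes' theorem, $\int_WD\eta=0$ when $\eta$ has compact support.

\begin{dfn}
For $u\in C^\infty(\R)$, we put
$$u(f+\omega)=\sum_{j=0}^n u^{(j)}(f)\frac{\omega^j}{j!}.$$
\end{dfn}
This form is $D$-closed, because $i_X\omega=-df$. It depends linearly on $u$ and is supported in $f^{-1}(\operatorname{supp}u)$. Since $|\omega|$ is a constant, one has
\begin{equation}\label{eq cutoff}
|u(f+\omega)|\leq K_n\sum_{j=0}^n|u^{(j)}(f)|,
\end{equation}
where $K_n$ denotes a constant depending only on $n$. For $u(x)=e^{-tx}$, we get $e^{-t(f+\omega)}=e^{-tf}e^{-t\omega}$.

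\begin{lem}\label{lem vanish}
If $\gamma$ is $D$-closed and has compact support disjoint from $\crit(f)$, then $\int_W\gamma=0$.
\end{lem}
\begin{proof}
Outside $\crit(f)$, let $\theta=g(X,\cdot)/|X|^2$. The form $D\theta=1+d\theta$ is invertible and $D$-closed. Hence $\gamma=D\big(\theta\wedge(1+d\theta)^{-1}\wedge\gamma\big)$.
\end{proof}

\begin{theorem}[Localisation]\label{thm loc}
Suppose that $W$ is compact.
\begin{enumerate}
\item The restriction $H_X(W)\to H^*(\crit(f))$ is an isomorphism.
\item For each component $Y$ of $\crit(f)$ there is a class $\kappa_Y\in H^*(Y)$, depending only on the action near $Y$ and on the orientations, such that for every $D$-closed $\gamma$,
$$\int_W\gamma=\sum_Y\int_Y\gamma\wedge\kappa_Y.$$
\end{enumerate}
\end{theorem}
See \cite{AB,BV,Wi}, and \cite{Me} for the integration formula on orbifolds. The first statement has the same proof for orbifolds as for manifolds. One applies the Mayer--Vietoris sequence to an invariant tubular neighbourhood of $\crit(f)$ and to $W\setminus\crit(f)$. The formula in the proof of Lemma \ref{lem vanish} shows that $H_X$ vanishes on invariant open sets where $X$ has no zero.

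\section{Harmonic forms as equivariant forms}\label{sec harm}
Fix $t>0$. We write $\Ha^k_t=\Ha^k(W,tf)$, $\Ha_t=\bigoplus_k\Ha^k_t$, and
$$\norm{\alpha}_t^2=\int_W|\alpha|^2e^{-tf}\vol.$$
Let $L=\omega\wedge\cdot$ and let $\Lambda$ be its pointwise adjoint. Let $C$ be the Weil operator, $C\alpha=\alpha(J\cdot,\dots,J\cdot)$. It acts by $i^{p-q}$ on forms of type $(p,q)$ and commutes with $L$ and $\Lambda$. We define two pointwise operators by
$$\Phi_t=e^{\Lambda/t},\qquad S_t=\varepsilon_k\,t^{k-n}\,C\ \text{ in degree }k,\qquad\text{where }\varepsilon_k=(-1)^{n+k(k-1)/2}.$$
Their pointwise norms are bounded in terms of $n$ and $t$ only.

\begin{prop}\label{prop closed}
If $\alpha\in\Ha_t$, then its components of type $(p,q)$ belong to $\Ha_t\otimes\mathbb{C}$. In particular $C$ and $S_t$ preserve $\Ha_t$. Furthermore $\alpha$ is $\T$-invariant, and $\Phi_t\alpha$ is $D$-closed.
\end{prop}
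\begin{proof}
By Cartan's formula,
\begin{equation}\label{eq lap}
d\delta_{tf}+\delta_{tf}d=(d\delta+\delta d)+t\Lie_{\nabla f}.
\end{equation}
As observed in \cite{HM}, both terms on the right preserve the type, because $g$ is K\"ahler and $\nabla f$ is real holomorphic. Since $W$ is complete, a square integrable form annihilated by \eqref{eq lap} is annihilated by $d$ and $\delta_{tf}$. This is the usual cutoff argument, see \cite{Bu}. The first assertion follows.

We use the K\"ahler identity \cite[Proposition 3.1.12]{Hu} in the form
$$d\Lambda-\Lambda d=C^{-1}\delta C.$$
Since $C\alpha\in\Ha_t$, we have $\delta C\alpha=-t\,i_{\nabla f}C\alpha=-t\,Ci_X\alpha$. Therefore
$$d\Lambda\alpha=-t\,i_X\alpha.$$
This gives $\Lie_X\alpha=di_X\alpha=0$. So $\alpha$ is $\T$-invariant, and so is $\Phi_t\alpha$.

The operator $\Lambda$ commutes with $i_X$, $C$ and $\delta$. Hence it commutes with $d\Lambda-\Lambda d$, and
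$$d\Lambda^j\alpha=j\Lambda^{j-1}d\Lambda\alpha=-tj\,i_X\Lambda^{j-1}\alpha.$$
Dividing by $t^jj!$ and summing, we obtain $d\Phi_t\alpha=-i_X\Phi_t\alpha$.
\end{proof}

\begin{lem}\label{lem pointwise}
For arbitrary forms $\alpha$ and $\beta$, one has at every point
$$\big(\Phi_t\alpha\wedge\Phi_tS_t\beta\wedge e^{-t\omega}\big)_{2n}=\langle\alpha,\beta\rangle\vol,$$
where forms of different degrees are orthogonal.
\end{lem}
\begin{proof}
The operator $\Lambda$ is a sum of products of two contractions. It follows that $(\Lambda a\wedge b)_{2n}=(a\wedge\Lambda b)_{2n}$ for all $a,b$. So the left hand side is $(\alpha\wedge w_tS_t\beta)_{2n}$, where
$$w_t=e^{\Lambda/t}e^{-tL}e^{\Lambda/t}.$$
It suffices to show that $w_tS_t$ is the Hodge star.

Let $\sigma$ be primitive of degree $r$, and put $m=n-r$. The forms $L^j\sigma$ span the $m$-th symmetric power of the standard representation of $\mathfrak{sl}_2$. The standard representation has a basis $x,y$ with $Lx=y$ and $\Lambda y=x$. There one computes $w_tx=-ty$ and $w_ty=t^{-1}x$. Since $L^j\sigma/j!$ corresponds to $\binom mj x^{m-j}y^j$, we get
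$$w_t\frac{L^j\sigma}{j!}=(-1)^{m-j}\,t^{m-2j}\,\frac{L^{m-j}\sigma}{(m-j)!}.$$
On the other hand, Weil's formula \cite[Proposition 1.2.31]{Hu} reads
$$*\frac{L^j\sigma}{j!}=(-1)^{r(r+1)/2}\,\frac{L^{m-j}C\sigma}{(m-j)!}.$$
For $k=r+2j$ one has $m-2j=n-k$ and $\varepsilon_k(-1)^{m-j}=(-1)^{r(r+1)/2}$. The lemma follows from the Lefschetz decomposition.
\end{proof}

For the rest of the article we fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,+\infty[$. Put $u_R(x)=\chi(x-R)e^{-tx}$. The form $u_R(f+\omega)$ has compact support. By \eqref{eq cutoff}, it is bounded by a constant times $e^{-tf}$, uniformly in $R$. Lemma \ref{lem pointwise} and dominated convergence give, for $\alpha\in\Ha_t$,
\begin{equation}\label{eq norm}
\norm{\alpha}_t^2=\lim_{R\to\infty}\int_W\Phi_t\alpha\wedge\Phi_tS_t\alpha\wedge u_R(f+\omega).
\end{equation}
By Proposition \ref{prop closed}, the three factors under the integral are $D$-closed.

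\begin{prop}\label{prop inj}
\begin{enumerate}
\item The map $\Ha_t\to H_X(W)$, $\alpha\mapsto[\Phi_t\alpha]$, is injective.
\item Suppose that $\Ha^k_t\to H^k(W)$ is surjective for every $k$. Then it is bijective for every $k$, and $\Phi_t$ induces isomorphisms $\bigoplus_{j\leq k}\Ha^j_t\to F_k$. If $\gamma$ is $D$-closed of degree at most $k$, and $\alpha\in\Ha_t$ satisfies $[\Phi_t\alpha]=[\gamma]$, then $\alpha_k$ is cohomologous to $\gamma_k$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\Phi_t\alpha$ is $D$-exact, then all the integrals in \eqref{eq norm} vanish by Stokes' theorem. Hence $\alpha=0$.

For the second part, we prove the following claim by induction on $k$. \emph{If $\gamma$ is $D$-closed of degree at most $k$, and $\beta\in\Ha^k_t$ is cohomologous to $\gamma_k$, then there is $\beta'\in\bigoplus_{j<k}\Ha^j_t$ with $[\gamma]=[\Phi_t(\beta+\beta')]$.}

Write $\gamma_k-\beta=d\eta$. Both $\gamma_k$ and $\beta$ are invariant, so by averaging over $\T$ we can take $\eta$ invariant. The form $\gamma-\Phi_t\beta-D\eta$ is $D$-closed of degree at most $k-1$. If $k=0$ it vanishes. Otherwise its component of degree $k-1$ is cohomologous to an element of $\Ha_t^{k-1}$ by assumption, and the induction hypothesis applies. This proves the claim.

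If $\beta\in\Ha^k_t$ is exact, the claim applied to $\gamma=0$ gives $[\Phi_t(\beta+\beta')]=0$. By the first part, $\beta=0$. The other assertions follow directly from the claim and the first part.
\end{proof}

So Theorem \ref{thm main} is reduced to the existence of harmonic representatives. If $W$ is compact, they exist by Hodge theory, which holds on orbifolds \cite{Ba} and is unaffected by a smooth weight. In that case we define a bilinear form on $H_X(W)$ by
$$B_t(v,w)=\int_Wv\wedge w\wedge e^{-t(f+\omega)}.$$

\begin{cor}\label{cor compact}
Suppose that $W$ is compact, and let $G_k$ be the image of $\Ha^k_t$ in $H_X(W)$. Then $F_k=\bigoplus_{j\leq k}G_j$, the spaces $G_k$ are mutually $B_t$-orthogonal, and $B_t$ is nondegenerate on each $F_k$. For $\alpha\in\Ha_t$,
$$\norm{\alpha}_t^2=B_t\big([\Phi_t\alpha],[\Phi_tS_t\alpha]\big).$$
\end{cor}
\begin{proof}
Combine Proposition \ref{prop inj} with Lemma \ref{lem pointwise}, and note that $S_t$ is bijective on each $\Ha^k_t$.
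\end{proof}

\section{Circle actions}\label{sec circle}
In this section $M$ and $f$ satisfy the hypotheses of Theorem \ref{thm main}. We suppose in addition that $M$ is not compact and that the flow of $X$ is $2\pi$-periodic. We fix $a$ such that $\crit(f)\subseteq\{f<a-1\}$. For $T\geq a$, the inclusion of $\{f<T\}$ in $M$ is a homotopy equivalence.

\subsection{A family of compact orbifolds}
Let $T\geq T_0:=a+2$. The diagonal circle action on $M\times\mathbb{C}$ has the Killing potential $f+\frac12|z|^2$, and $T$ is a regular value of it. The K\"ahler quotient
$$M_T=\Big\{(x,z)\in M\times\mathbb{C}:\ f(x)+\tfrac12|z|^2=T\Big\}\big/S^1$$
is a compact K\"ahler orbifold \cite{Le,BGL}. We denote its metric by $g_T$ and its K\"ahler form by $\omega_T$. The circle action on the first factor descends to $M_T$, with Killing potential $f\leq T$. So Sections \ref{sec equiv} and \ref{sec harm} apply to $W=M_T$.

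Let $Z_T=\{z=0\}=f^{-1}(T)/S^1$. The map $x\mapsto\big[x,\sqrt{2(T-f(x))}\big]$ identifies the open subset $\{f<T\}$ of $M$ with $M_T\setminus Z_T$. It is equivariant, and it pulls $\omega_T$ back to $\omega$. To find the metric, we pull back the product metric and remove its component along the diagonal orbits. This gives
\begin{equation}\label{eq metric}
g_T=g+\frac{df^2}{2(T-f)}-\frac{g(X,\cdot)^2}{|X|^2+2(T-f)}\qquad\text{on }\{f<T\}.
\end{equation}
In particular $g_T\to g$ uniformly on compact subsets of $M$ as $T\to\infty$. The fixed set of $M_T$ is $\crit(f)\sqcup Z_T$, where $\crit(f)$ still denotes the critical set in $M$. The K\"ahler structure induced on $\crit(f)$ does not depend on $T$.

\begin{lem}\label{lem trivial}
There are orientation preserving equivariant diffeomorphisms $\psi_T:M_{T_0}\to M_T$ which are the identity on $\{f\leq a\}$, and which restrict to biholomorphisms $Z_{T_0}\to Z_T$. The class $\psi_T^*[\omega_T]$, restricted to $Z_{T_0}$, is an affine function of $T$.
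\end{lem}
\begin{proof}
Let $\Sigma=f^{-1}(a)$. The flow of $\nabla f/|\nabla f|^2$ identifies the subset $\{f\geq a\}$ of $M$ equivariantly with $\Sigma\times[a,+\infty[$. Hence the subset $\{f\geq a\}$ of $M_T$ is
$$\big(\Sigma\times\{|z|^2\leq2(T-a)\}\big)/S^1.$$
Choose a radial diffeomorphism between the discs corresponding to $T_0$ and to $T$, which is the identity near the centre and preserves $f$ near the boundary. Extending by the identity, we obtain $\psi_T$.

The fields $X$ and $\nabla f$ span a holomorphic foliation of $M\setminus\crit(f)$. The complex structure of the K\"ahler quotient $Z_T$ is the transverse complex structure of this foliation. The map $Z_{T_0}\to Z_T$ is obtained by moving along the leaves, so it is holomorphic. The last assertion is the theorem of Duistermaat and Heckman \cite{DH}.
\end{proof}

We write $Z=Z_{T_0}$. Using $\psi_T$, we identify all the spaces $H_X(M_T)$ with a single vector space $V$, and we put $N=\dim V$. The filtration $F_k$ of $V$ does not depend on $T$. Neither does the restriction isomorphism of Theorem \ref{thm loc},
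$$V\cong H^*(\crit(f))\oplus H^*(Z).$$
The right hand side carries a Hodge structure independent of $T$. Let $C_V$ be its Weil operator, regarded as an operator on $V$.

\begin{lem}\label{lem weil}
If $t>0$ and $\alpha\in\Ha^*(M_T,tf)$, then $[\Phi_tC\alpha]=C_V[\Phi_t\alpha]$.
\end{lem}
\begin{proof}
By Proposition \ref{prop closed}, after complexification we can suppose that $\alpha$ has type $(p,q)$. The restriction of the $D$-closed form $\Phi_t\alpha$ to the fixed set is $d$-closed. Its homogeneous components are closed forms of types $(p-j,q-j)$. So $C_V$ acts on its class by $i^{p-q}$, as $C$ does on $\alpha$.
\end{proof}

\begin{lem}\label{lem extend}
The restriction $H^*(M_T)\to H^*(\{f<T\})\cong H^*(M)$ is surjective.
\end{lem}
\begin{proof}
Let $I$ be its image. The exact sequence of the pair $(M_T,M_T\setminus Z_T)$ and the Thom isomorphism give $\dim H^*(M_T)\leq\dim I+\dim H^*(Z)$. By Corollary \ref{cor compact},
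$$\dim H^*(M_T)=\dim V=\dim H^*(\crit(f))+\dim H^*(Z).$$
Therefore $\dim I\geq\dim H^*(\crit(f))\geq\dim H^*(M)$, by the Morse--Bott inequalities.
\end{proof}

\subsection{Uniform estimate}
Fix $v\in V$. By Corollary \ref{cor compact}, for every $t>0$ and $T\geq T_0$ there is a unique $\alpha_{t,T}\in\Ha^*(M_T,tf)$ with $[\Phi_t\alpha_{t,T}]=v$. We write $\norm{\cdot}_{t,T}$ and $B_{t,T}$ for the norm and the bilinear form of Section \ref{sec harm} on $M_T$. The letter $K$ denotes constants which are independent of $T$.

\begin{lem}\label{lem rough}
For every $s>0$, one has $\norm{\alpha_{s,T}}_{s,T}^2\leq Ke^{NsT}$ for $T$ large enough. Consequently $\Theta_T=\Phi_s\alpha_{s,T}$ is a representative of $v$ on $M_T$ such that
$$\int_{M_T}|\Theta_T|^2\vol\leq Ke^{(N+1)sT}.$$
\end{lem}
The constant $K$ depends on $s$. What matters is that $N$ does not.
\begin{proof}
We compute $B_{s,T}$ by Theorem \ref{thm loc}. The contribution of $\crit(f)$ does not depend on $T$. On $Z_T$ one has $f=T$, and the class of $\omega_T$ is affine in $T$. Hence
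$$B_{s,T}=A+e^{-sT}Q(T),$$
where $A$ is a fixed bilinear form on $V$, and $Q$ is a polynomial with values in bilinear forms. In particular $B_{s,T}$ is bounded as $T\to\infty$.

Fix $k$ and a basis $(e_i)$ of $F_k$. The determinant of the matrix $\Gamma=(B_{s,T}(e_i,e_j))$ has the form
$$\det\Gamma=\sum_{m=0}^Np_m(T)e^{-msT},$$
with polynomials $p_m$. By Corollary \ref{cor compact}, they are not all zero. The first nonzero term dominates the others as $T\to\infty$. Hence $|\det\Gamma|\geq K^{-1}e^{-NsT}$ for large $T$.

Let $P_k$ be the projection of $V$ onto $F_k$ along $\bigoplus_{j>k}G_j$, and let $P_{-1}=0$. Since the $G_j$ are mutually orthogonal,
$$P_kv=\sum_{i,j}(\Gamma^{-1})_{ji}\,B_{s,T}(e_i,v)\,e_j.$$
By Cramer's rule, $P_kv=O(e^{NsT})$ for any fixed norm on $V$. Finally, Corollary \ref{cor compact} and Lemma \ref{lem weil} give
$$\norm{\alpha_{s,T}}_{s,T}^2=\sum_k\varepsilon_k\,s^{k-n}\,B_{s,T}\big(v,C_V(P_k-P_{k-1})v\big)\leq Ke^{NsT}.$$
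The second inequality follows, because $|\Theta_T|\leq K|\alpha_{s,T}|$ pointwise and $f\leq T$ on $M_T$.
\end{proof}

\begin{prop}\label{prop uniform}
For every $t>0$, the norm $\norm{\alpha_{t,T}}_{t,T}$ is bounded as $T\to\infty$.
\end{prop}
\begin{proof}
Write $\alpha=\alpha_{t,T}$ and $\zeta=\Phi_tS_t\alpha$. The form $\zeta$ is $D$-closed, and $|\zeta|\leq K|\alpha|$ pointwise. We decompose $e^{-tx}=u_1(x)+u_2(x)+u_3(x)$, where
$$u_1(x)=\chi(x-a+1)\,e^{-tx},\qquad u_3(x)=\big(1-\chi(x-T+2)\big)\,e^{-tx}.$$
The functions $u_1$, $u_2$, $u_3$ are supported in $]-\infty,a]$, $[a-1,T-1]$ and $[T-2,+\infty[$ respectively. By \eqref{eq cutoff}, $|u_i(f+\omega_T)|\leq Ke^{-tf}$. By Corollary \ref{cor compact},
$$\norm{\alpha}_{t,T}^2=I_1+I_2+I_3,\qquad I_i=\int_{M_T}\Phi_t\alpha\wedge\zeta\wedge u_i(f+\omega_T).$$
Each $u_i(f+\omega_T)$ is $D$-closed. So in each of the three integrals separately, we may replace $\Phi_t\alpha$ by any other representative of $v$.

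\begin{enumerate}
\item In $I_1$ we use $(\psi_T)_*\gamma$, where $\gamma$ is a fixed representative of $v$ on $M_{T_0}$. On the compact set $\{f\leq a\}$ this form does not depend on $T$, and $g_T$ converges uniformly to $g$. By the Cauchy--Schwarz inequality, $|I_1|\leq K\norm{\alpha}_{t,T}$.

\item The integrand of $I_2$ is supported away from the fixed set of $M_T$. By Lemma \ref{lem vanish}, $I_2=0$.

\item In $I_3$ we use the form $\Theta_T$ of Lemma \ref{lem rough}, with $s=t/(N+1)$. For large $T$ this gives
\begin{align*}
|I_3|&\leq K\Big(\int_{M_T}|\Theta_T|^2\vol\Big)^{\frac12}\Big(\int_{\{f\geq T-2\}}|\alpha|^2e^{-2tf}\vol\Big)^{\frac12}\\
&\leq Ke^{(N+1)sT/2}\,e^{-tT/2}\,\norm{\alpha}_{t,T}=K\norm{\alpha}_{t,T}.
\end{align*}
\end{enumerate}
Hence $\norm{\alpha}_{t,T}^2\leq K\norm{\alpha}_{t,T}$.
\end{proof}

We say that a locally square integrable $k$-form $\beta$ on $M$ \emph{represents} $c\in H^k(M)$ if $\int_M\beta\wedge\varphi=\int_Mc\wedge\varphi$ for every closed $\varphi\in\Omega_c^{2n-k}(M)$. Such a form is closed in the sense of distributions. If $\beta$ is smooth, this is the usual notion, by Poincar\'e duality.

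\begin{cor}\label{cor exist}
For every $t>0$, every class $c\in H^k(M)$ is represented by a form in $L^2(e^{-tf}\vol)$.
\end{cor}
\begin{proof}
By Lemma \ref{lem extend}, $c$ is the restriction of a class on $M_{T_0}$. Apply $\Phi_t$ to the harmonic representative of that class. We obtain a $D$-closed form $\gamma$ on $M_{T_0}$, of degree at most $k$, such that $\gamma_k$ restricts to $c$ on $\{f<a\}$.

Take $v=[\gamma]$, and let $\beta_T$ be the component of degree $k$ of $\alpha_{t,T}$. By Proposition \ref{prop inj}, $\beta_T$ is cohomologous to $(\psi_T)_*\gamma_k$. So its restriction to $\{f<a\}$, and hence to $\{f<T\}$, has class $c$.

By Proposition \ref{prop uniform} and \eqref{eq metric}, there is a constant $K$ such that for every compact set $\Omega\subseteq M$,
$$\limsup_{T\to\infty}\int_\Omega|\beta_T|_g^2\,e^{-tf}\vol\leq K.$$
Along a sequence $T\to\infty$, the forms $\beta_T$ therefore converge weakly in $L^2$ on compact sets to a form $\beta$, with $\int_M|\beta|^2e^{-tf}\vol\leq K$. If $\varphi$ is closed with compact support, then $\int\beta_T\wedge\varphi=\int c\wedge\varphi$ for large $T$. Hence $\beta$ represents $c$.
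\end{proof}

\section{The Hodge theorem}
\subsection{Killing potentials}
In general the orbits of $X$ are not closed. We compare $f$ with the potential of a nearby circle action, as is done for shrinkers in \cite[Section 3]{SZ}.

\begin{lem}\label{lem rational}
Let $M$ and $f$ be as in Theorem \ref{thm main}, with $M$ noncompact and $f\geq0$. There is a Killing potential $h$ which satisfies the hypotheses of Section \ref{sec circle}, and such that $h\leq K(f+1)$ for some constant $K>0$.
\end{lem}
\begin{proof}
The torus $\T$ acts by holomorphic isometries. Since $M$ is connected and all indices of $f$ are even, the set $Y_0$ where $f$ is minimal is the only critical component of index zero. Up to homotopy, $M$ is obtained from $Y_0$ by attaching cells of dimension at least two. So $H^1(M)\to H^1(Y_0)$ is injective.

For $\xi\in\operatorname{Lie}(\T)$, the closed form $i_\xi\omega$ vanishes on $Y_0$, hence it is exact. We thus have a moment map $\mu:M\to\operatorname{Lie}(\T)^*$, with $i_\xi\omega=-d\langle\mu,\xi\rangle$ and $\langle\mu,X\rangle=f$. It is proper because $f$ is.

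By the convexity theorem for proper moment maps \cite{HNP}, $\mu(M)$ is closed and convex. We claim that $|\mu|\leq K(f+1)$ for some $K$. Otherwise there are points $p_j\in\mu(M)$ with $|p_j|\to\infty$ and $\langle p_j,X\rangle/|p_j|\to0$. A limit point of $p_j/|p_j|$ is then the direction of a ray in $\mu(M)$ on which $\langle\cdot,X\rangle$ is constant. This contradicts the properness of $f$.

It follows that for $\xi$ close enough to $X$,
$$|\langle\mu,\xi\rangle-f|\leq\tfrac12(f+1).$$
Choose such a $\xi$ which generates a circle. Let $h$ be a positive multiple of $\langle\mu,\xi\rangle$ whose flow is $2\pi$-periodic. Then $h$ is a Killing potential. It is proper, bounded below, and bounded above by a multiple of $f+1$.

Let $Y$ be a component of $\crit(h)$. It is a $\T$-invariant complex submanifold, so $\nabla f=-JX$ is tangent to it. It is compact, since it is closed and lies in a level set of $h$. A point of $Y$ where $f|_Y$ is minimal is therefore in $\crit(f)$. As $\crit(f)\subseteq\crit(h)$, the set $Y$ contains a component of $\crit(f)$. There are finitely many of those, so $\crit(h)$ is compact.
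\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We can suppose that $M$ is not compact and that $f\geq0$. Let $h$ and $K$ be given by Lemma \ref{lem rational}, and let $c\in H^k(M)$. By Corollary \ref{cor exist} applied to $h$, the class $c$ is represented by a form $\beta\in L^2(e^{-th/K}\vol)$. Since $e^{-tf}\leq e^te^{-th/K}$, we have $\beta\in L^2(e^{-tf}\vol)$.

Let $\alpha$ be the orthogonal projection of $\beta$ onto the orthogonal complement of $d\Omega_c^{k-1}(M)$ in $L^2(e^{-tf}\vol)$. The difference $\beta-\alpha$ is an $L^2$ limit of exact forms, so $\alpha$ represents $c$. In particular $d\alpha=0$ in the sense of distributions. Also $\delta_{tf}\alpha=0$ by construction. By elliptic regularity $\alpha$ is smooth, so $\alpha\in\Ha^k(M,tf)$.

Thus $\Ha^k(M,tf)\to H^k(M)$ is surjective for every $k$. By Proposition \ref{prop inj}, it is bijective.
\end{proof}

Formula \eqref{eq norm} also shows that a definite part of the mass of a harmonic form lies near the critical levels. The parameter $t$ need not be large.

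\begin{prop}
Under the hypotheses of Theorem \ref{thm main}, let $E=f(\crit(f))$. There is a constant $K_n$, depending only on $n$, such that for all $t>0$ and $\alpha\in\Ha^k(M,tf)$,
$$\int_M|\alpha|^2e^{-tf}\vol\leq K_n\int_{\{\dist(f,E)\leq1/t\}}|\alpha|^2e^{-tf}\vol.$$
\end{prop}
\begin{proof}
Replacing $f$ by $tf$, we can suppose that $t=1$. Let $\phi$ be the convolution of the indicator function of $\{\dist(\cdot,E)\leq\frac12\}$ with a fixed mollifier supported in $[-\frac14,\frac14]$. Then $\phi=1$ near $E$, the support of $\phi$ lies in $\{\dist(\cdot,E)\leq1\}$, and the derivatives of $\phi$ are bounded independently of $E$.

Let $u(x)=\phi(x)e^{-x}$. For large $R$, the form $(u_R-u)(f+\omega)$ has compact support disjoint from $\crit(f)$. By Lemma \ref{lem vanish}, we can replace $u_R$ by $u$ in \eqref{eq norm}. The inequality follows from \eqref{eq cutoff}.
\end{proof}

\begin{rems}\label{rems sharp}
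\begin{enumerate}
\item If $\crit(f)$ is not compact, the conclusion of Theorem \ref{thm main} fails. Indeed $f$ is a perfect Morse--Bott function, as in \cite{Fr}, so some $H^k(M)$ is infinite dimensional. Choose closed forms $\varphi_j\in\Omega_c^{2n-k}(M)$, $j\geq1$, with linearly independent classes in $H_c^{2n-k}(M)$. There are constants $K_j>0$ with $|\int\alpha\wedge\varphi_j|\leq K_j\norm{\alpha}_t$ for all $\alpha$. By Poincar\'e duality there is a class $c$ with $\int c\wedge\varphi_j=jK_j$ for all $j$. It has no square integrable representative.

\item Consider $\R^2$ with a smooth metric $dr^2+\rho(r)^2d\theta^2$, where $\rho(r)=1/r$ for large $r$. The function $f=\int_0^r\rho$ satisfies the hypotheses of Theorem \ref{thm main}, with $X=\partial_\theta$. Here $\nabla f$ tends to zero at infinity. Take functions $e^{tf/2}b(r/R)$, with $b\in C_c^\infty(]1,2[)$ and $R\to\infty$. Their Rayleigh quotients tend to zero, so zero is in the essential spectrum of the weighted Laplacian. Hence $d$ does not have closed range, and Theorem \ref{thm main} is false for unreduced $L^2$ cohomology. We make no claim about the range of $d$ on shrinkers.
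\end{enumerate}
\end{rems}

\subsection{K\"ahler--Ricci shrinkers}
\begin{proof}[Proof of Theorem \ref{thm shrinker}]
The Hessian $\nabla^2f=\frac12g-\Ric$ is $J$-invariant, so $f$ is a Killing potential. Suppose that $M$ is not compact. By \cite[Theorem 1.1]{CZ}, $f$ grows like $\frac14\dist(x_0,\cdot)^2$, so it is proper and bounded below. By \cite[Proposition 3.5]{SZ}, the torus $\T$ contains a circle whose fixed set is compact. This fixed set contains $\crit(f)$. Hence Theorem \ref{thm main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor unstable}]
We first show that every $\alpha\in\Ha^2(M,f)$ has type $(1,1)$. Let $\sigma$ be its $J$-anti-invariant part. It belongs to $\Ha^2(M,f)$ by Proposition \ref{prop closed}. The curvature operator of a K\"ahler metric annihilates $J$-anti-invariant $2$-forms. So the Weitzenb\"ock formula, \eqref{eq lap} and the soliton equation give
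$$\nabla^*\nabla\sigma+\nabla_{\nabla f}\sigma+\sigma=0.$$
For any compactly supported Lipschitz function $\phi$, integration by parts yields
$$\int_M\big(|\nabla(\phi\sigma)|^2+\phi^2|\sigma|^2\big)e^{-f}\vol=\int_M|\nabla\phi|^2|\sigma|^2e^{-f}\vol.$$
Since $M$ is complete, we can let $\phi\to1$ with $\sup|\nabla\phi|\to0$. Hence $\sigma=0$.

It follows that $h=\alpha(\cdot,J\cdot)$ is symmetric. We now follow \cite{HM}. Since $J$ is parallel, $\delta_f\alpha=0$ gives $\dv_fh=0$. The Hodge Laplacian on $2$-forms is the Lichnerowicz Laplacian $\Delta_L$. Both $\Delta_L$ and $\Lie_{\nabla f}$ commute with composition by $J$. So \eqref{eq lap} gives
\begin{align*}
0&=(\Delta_L+\Lie_{\nabla f})h\\
&=\nabla^*\nabla h+\nabla_{\nabla f}h-2\Rm(h)+(\Ric+\nabla^2f)\circ h+h\circ(\Ric+\nabla^2f)\\
&=-L_fh+h.
\end{align*}
By Theorem \ref{thm shrinker}, the tensors $h$ obtained in this way form a space of dimension $b_2(M)$. Finally $\Ric\in L^2(e^{-f}\vol)$ by \cite{MS}, and orthogonality to $\Ric$ is one linear condition.
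\end{proof}

\end{document}
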